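\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\def\R{{\mathbb R}}
\def\Ex{{\mathbb E}}
\def\Pr{{\mathbb P}}
\def\Z{{\mathcal Z}}
\def\1{{\mathbf 1}}
\def\is#1#2{\langle #1,#2\rangle}
\def\diag{\mathrm{diag}}
\def\op{\mathrm{op}}
\def\HS{\mathrm{HS}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Def}[thm]{Definition}

\title{The infimum convolution inequality for exchangeable and unitarily invariant log--concave measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the infimum convolution conjecture of Lata{\l}a and Wojtaszczyk, with a universal constant, for every log--concave measure that is invariant under permutations of the coordinates. We also prove it for every log--concave measure on square matrices that is invariant under left and right unitary multiplication. Thus concentration is governed by linear functionals on the unit ball of any symmetric norm, on the simplex, and on the unit ball of any unitarily invariant norm. The conjecture for arbitrary log--concave measures remains open.
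\end{abstract}

\section{Introduction and Notation}

A probability measure $\mu$ on $\R^n$ and a cost $\varphi\geq 0$ have Maurey's property $(\tau)$ \cite{Ma} if for all bounded measurable $f$,
\[
\int e^{f\Box\varphi}d\mu\int e^{-f}d\mu\leq 1,\qquad
f\Box\varphi(x):=\inf_y\{f(x-y)+\varphi(y)\}.
\]
Lata{\l}a and Wojtaszczyk \cite{LW} observed that for symmetric $\mu$ a convex cost cannot exceed $\Lambda_\mu^*$, the Legendre transform of $\Lambda_\mu(\theta)=\log\int e^{\is{\theta}{x}}d\mu(x)$. They conjectured that for log--concave $\mu$ this bound is attained up to a universal dilation.

We work with the version proposed in their last section, which needs no central symmetry. Let $X,X'$ be independent with law $\mu$ and let $\tilde\mu$ be the law of $X-X'$. For $p\geq1$ let $\Z_p$ be the convex body with support function $\theta\mapsto\|\is{\theta}{X-X'}\|_{L_p}$. We call $\mu$ {\em optimally concentrated with constant $\beta$} if
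\begin{equation}\label{IC}
\big(\mu,\Lambda^*_{\tilde\mu}(\cdot/\beta)\big)\ \mbox{ has property }(\tau)
\end{equation}
and, for all $t\geq 1$ and all Borel sets $A$ of positive measure,
\begin{equation}\label{CI}
\mu(A+\beta\Z_t)>\min\{e^t\mu(A),1/2\}.
\end{equation}
For symmetric $\mu$ we have $\Lambda_{\tilde\mu}^*(x)=2\Lambda^*_\mu(x/2)$, and (\ref{IC}), (\ref{CI}) give the inequalities $\mathrm{IC}(2\beta)$, $\mathrm{CI}(2\beta)$ of \cite{LW}.

The conjecture was verified in \cite{LW} for product measures and for the $\ell_p^n$ balls, and finding non--product examples was named there as the main difficulty. See \cite{La} for rotationally invariant measures, and \cite{LN} for a general bound that grows with $n$. Several consequences of the conjecture were established in 2026. These include the Kannan--Lov\'asz--Simonovits conjecture (\cite{BKL}, building on work of Song and Zhang; see also \cite{BK,MZ}), the logarithmic Sobolev inequality for subgaussian log--concave measures \cite{OA}, and the comparison of weak and strong moments of norms \cite{Zh}. The first two concern Euclidean enlargements, and the third bounds the moments of a norm rather than its fluctuations. None of them provides the enlargement by $\Z_t$ in (\ref{CI}).

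We prove that $\mu$ is optimally concentrated with a universal constant in two cases. The first is that of all {\em exchangeable}, i.e.\ permutation invariant, log--concave measures (Theorem \ref{main1}). This replaces the $\ell_p^n$ norm in the main theorem of \cite{LW} by an arbitrary symmetric norm. It also settles the conjecture for every log--concave measure invariant under an irreducible reflection group, such as the uniform measure on the simplex (Corollary \ref{refl}). The second case is that of all unitarily invariant log--concave measures on square matrices, among them the Schatten balls (Theorem \ref{main2}). In both cases we obtain the conjecture of \cite{LW} on centered moments of norms (Corollary \ref{mom}). We do not settle the conjecture for general log--concave measures. The proofs use none of the results of 2026 quoted above.

The argument for $\ell_p^n$ in \cite{LW} rests on an explicit map from a product measure, and no such map is available here. Instead we describe an exchangeable vector by its mean, its ranks, and the gaps between its order statistics. The density of the gaps is decreasing in every variable. Because of this, a triangular transport changes the gaps by relative amounts whose squares add up to at most a multiple of the entropy. Such an estimate alone is too weak, since large gaps may be moved far. But order statistics are partial sums of gaps, and in these sums the large gaps average out.

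Entropy bounds from triangular maps go back to Talagrand \cite{Ta}; we use them in the manner of \cite{CE,CG}. The weighted Poincar\'e inequalities of \cite{Kl,CG} are infinitesimal relatives of Lemma \ref{gapcoupling}. The tail bound for the gaps is that of Bobkov and Nazarov \cite{BN}. Symmetries were used to estimate spectral gaps in \cite{BCE}. The use of convexity to strengthen a concentration inequality follows \cite{Mi,GRS}.

\medskip
{\bf Organization of the paper.}
In subsection 2.1 we reduce (\ref{IC}) and (\ref{CI}) to the construction of a coupling, and subsection 2.2 contains the transport estimate used later. The third section treats exchangeable measures. Subsection 3.1 describes the gaps, subsection 3.2 finds a large part of $\Z_p$, and subsection 3.3 builds the coupling. Matrices are the subject of the fourth section, and the fifth collects some remarks.

\medskip
{\bf Notation.}
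All log--concave measures below are probability measures with a density. The letters $c,C$ stand for positive universal constants whose values may vary. We write $H(\eta|\mu)$ for relative entropy, $\nu$ for the measure with density $\frac12e^{-|x|}$, and $\|\cdot\|_K$ for the norm with unit ball $K$. For $v\in\R^n$, $|v|$ is its Euclidean norm, $\bar v$ is the mean of its coordinates, and $v_1^*\geq\dots\geq v_n^*$ are their absolute values in decreasing order. Inequalities between vectors are coordinatewise. The vector $\1_{[k]}$ is the indicator of $\{1,\dots,k\}$, and $\1=\1_{[n]}$. We put
\[
F(x):=\begin{cases}x^2,&|x|\leq1,\\ 2|x|-1,&|x|>1,\end{cases}
\qquad \Delta(r):=r-1-\log r .
\]
The function $F$ is convex, $F(x+y)\leq2F(x)+2F(y)$, and $F(r-1)\leq C\Delta(r)$ for $r>0$. Statements of \cite{LW} are numbered as in its arXiv version.

\section{From couplings to property $(\tau)$}

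\subsection{A coupling criterion}

Let $\mu$ be log--concave. We need two standard facts. The first is Borell's inclusion $\Z_p\subset C\frac pq\Z_q$ for $p\geq q\geq1$. The second is that for a random vector $\xi$ in $\R^k$,
\begin{equation}\label{net}
\Big\|\sup\big\{|\is{t}{\xi}|\colon\|\is{t}{\xi}\|_{L_p}\leq1\big\}\Big\|_{L_p}\leq2\cdot5^{k/p}.
\end{equation}
This follows by taking a $\frac12$--net of cardinality at most $5^k$ in the set of such $t$.

\begin{Def}
A probability measure $\eta$ is {\em $p$--admissible} if $\frac1{20}\leq\frac{d\eta}{d\mu}\leq e^p$. The measure $\mu$ has the {\em coupling property with constant $\gamma\geq1$} if for every integer $p\geq2$ and every $p$--admissible $\eta$ there are $X\sim\mu$ and $Y\sim\eta$ with $\Pr(Y-X\notin\gamma\Z_p)\leq\frac1{20}$.
\end{Def}

A $p$--admissible $\eta$ satisfies $H(\eta|\mu)\leq p$, and for every function $f$,
\begin{equation}\label{change}
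\int|f|d\eta\leq e\|f\|_{L_p(\mu)},\qquad \int fd\eta\leq p+\log\int e^fd\mu .
\end{equation}
By (\ref{net}) and (\ref{change}), every log--concave measure on $\R^n$ has the coupling property with constant $C5^{n/2}$. So bounded dimensions need no further attention.

We will use displacement convexity in normed spaces, due to Cordero-Erausquin, Sturm and Villani (see the concluding chapter of \cite{Vi}, and \cite{Oh}). Let $N$ be a norm whose square is smooth with positive definite Hessian away from $0$. For compactly supported absolutely continuous $\eta_0,\eta_1$, the coupling $(Y_0,Y_1)$ that minimizes $\Ex N(Y_0-Y_1)^2$ is unique \cite{GM}. If $\eta_s$ is the law of $(1-s)Y_0+sY_1$, then for log--concave $\mu$,
\begin{equation}\label{displ}
H(\eta_s|\mu)\leq(1-s)H(\eta_0|\mu)+sH(\eta_1|\mu),\qquad 0\leq s\leq1.
\end{equation}
(The references treat Lebesgue measure; the contribution of a convex potential is clearly convex in $s$.)

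\begin{prop}\label{criterion}
A log--concave measure with the coupling property with constant $\gamma$ is optimally concentrated with constant $C\gamma$.
\end{prop}

\begin{proof}
Choose a compact $A_0\subset A$ with $e^{-q}:=\mu(A_0)\geq\mu(A)/2$, and an integer $p\geq\max\{q,2\}$. Take the coupling corresponding to $\eta=\frac{19}{20}\mu(\cdot|A_0)+\frac1{20}\mu$. Condition it on the event $\{Y\in A_0,\ Y-X\in\gamma\Z_p\}$, which has probability at least $9/10$.

Let $N$ be a norm as above with $\|\cdot\|_{\Z_p}\leq N\leq2\|\cdot\|_{\Z_p}$. The optimal coupling $(Y_0,Y_1)$ of the conditioned laws of $Y$ and $X$ satisfies $\Ex N(Y_0-Y_1)^2\leq4\gamma^2$. Condition it on $\{N(Y_0-Y_1)\leq8\gamma\}$, an event of probability at least $15/16$. A restriction of an optimal coupling is optimal. We have thus found an optimal coupling of measures
\[
\eta_0\leq\tfrac65e^q\mu|_{A_0},\qquad\eta_1\leq\tfrac65\mu,
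\]
whose interpolant $\eta_s$ is carried by $A+8s\gamma\Z_p$. A measure carried by a set $B$ has entropy at least $-\log\mu(B)$, so (\ref{displ}) gives
\[
\mu(A+8s\gamma\Z_p)\geq\tfrac56e^{-(1-s)q}.
\]
If $q\leq2t$, take $p=\lceil2t\rceil$ and $s=1$; the right side is $5/6$. If $q>2t$, take $p=\lceil q\rceil$ and $s=2t/q$; the right side is at least $\frac5{12}e^{2t}\mu(A)>e^t\mu(A)$. In both cases $p\geq t$ and $sp\leq3t$, so $s\Z_p\subset C\Z_t$. This proves (\ref{CI}).

To get (\ref{IC}) we may assume, by linear invariance, that $\tilde\mu$ is isotropic. By \cite[Proposition 2.7]{LW}, (\ref{CI}) implies
\begin{equation}\label{large}
\mu(A)\geq1/2\ \Rightarrow\ 1-\mu(A+\beta\Z_t)\leq e^{-t}(1-\mu(A)),\qquad t\geq1.
\end{equation}
Since $\Z_t\subset CtB_2^n$, this gives exponential concentration in the Euclidean metric. By E.~Milman's theorem \cite{Mi}, for log--concave measures exponential concentration implies Cheeger's inequality, here with constant $c/\gamma$.

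The cost $\varphi=\Lambda_{\tilde\mu}^*$ is even and convex. It satisfies $\min\{1,\varphi(x)\}\leq|x|^2$ and $\Z_t\subset2e\{\varphi\leq t\}$ by \cite[Propositions 3.2 and 3.3]{LW}. For an even convex cost with $\min\{1,\varphi(x)\}\leq|x|^2$, \cite[Proposition 2.9]{LW} states the following. If $\mu$ satisfies Cheeger's inequality with constant $1/b$, and $\mu(A+b\{\varphi\leq t\})>\min\{e^t\mu(A),1/2\}$ for all $t\geq1$ and $\mu(A)>0$, then $(\mu,\varphi(\cdot/Cb))$ has property $(\tau)$. We apply it with $b=C\gamma$.
\end{proof}

\begin{cor}\label{mom}
Let $X$ be log--concave and optimally concentrated with constant $\beta$. If $f$ is $1$--Lipschitz with respect to a norm $\|\cdot\|$, then for $p\geq1$,
\[
\|f(X)-\mathrm{Med}f(X)\|_{L_p}\leq C\beta\sup_{\|\theta\|_*\leq1}\|\is{\theta}{X-\Ex X}\|_{L_p}.
\]
\end{cor}

\begin{proof}
Call the supremum $S$. For $u\geq1$ the norm is at most $CuS$ on $\Z_{up}$. By (\ref{large}), $\Pr(|f(X)-\mathrm{Med}f(X)|>C\beta uS)\leq e^{-up}$, and it remains to integrate.
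\end{proof}

\subsection{Triangular transport}

Recall that the Knothe map $T=(T_1,\dots,T_k)$ between two densities on $\R^k$ is defined as follows. The component $T_j$ depends only on $x_1,\dots,x_j$. As a function of $x_j$ it is the increasing map between the conditional laws of the $j$-th coordinate, given $x_1,\dots,x_{j-1}$ and $T_1,\dots,T_{j-1}$ respectively.

\begin{lem}\label{knothe}
Let $\rho=e^{-W}\prod_\ell\ell^{b_\ell}$ be a probability density on an open convex subset of $\R^k$. Here $W$ is convex, and the product runs over a finite, possibly empty, family of linear forms positive on this set, with $b_\ell>0$. Let $f\rho$ be a probability density with $\frac1{20}\leq f\leq e^p$, and let $T$ be the Knothe map from $\rho$ to $f\rho$. Then $T_j$ is locally bi--Lipschitz in $x_j$, and
\[
\int\Big[\sum_j\Delta(\partial_jT_j(x))+\sum_\ell b_\ell\,\Delta\Big(\frac{\ell(Tx)}{\ell(x)}\Big)\Big]\rho(x)dx\leq p.
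\]
\end{lem}

\begin{proof}
The conditional densities of both measures are locally bounded above and below on open intervals. This gives the first assertion and the identity $\rho(x)=f(Tx)\rho(Tx)\prod_j\tau_j$ a.e., where $\tau_j=\partial_jT_j(x)$.

Fix $s\in(0,1)$ and put $T^s=(1-s)\mathrm{Id}+sT$. Changing variables in one coordinate at a time, starting from the last, we get
\[
\int\rho(T^sx)\prod_j(1-s+s\tau_j)\,dx\leq1 .
\]
Let $\Delta_s(r)=\frac1s\log(1-s+sr)-\log r\geq0$. By the convexity of $W$ and the identity above,
\[
\frac1s\log\frac{\rho(T^sx)\prod_j(1-s+s\tau_j)}{\rho(x)}\geq-p+\sum_j\Delta_s(\tau_j)+\sum_\ell b_\ell\,\Delta_s\Big(\frac{\ell(Tx)}{\ell(x)}\Big).
\]
By Jensen's inequality the left side has nonpositive $\rho$--mean. Since $\Delta_s\to\Delta$ as $s\to0$, Fatou's lemma ends the proof.
\end{proof}

\section{Exchangeable measures}

In this section $X\sim\mu$ is an exchangeable log--concave vector in $\R^n$, $n\geq2$, and $p\geq2$ is an integer. We put $h=\lfloor n/2\rfloor$.

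\subsection{Gaps between order statistics}

Let $X_{(1)}>\dots>X_{(n)}$ be the ordered coordinates, and define the rank permutation $\pi$ by $X_i=X_{(\pi(i))}$. It is uniform and independent of the order statistics. For $j<n$ put
\[
g_j:=X_{(j)}-X_{(j+1)},\qquad m_j:=\Ex g_j,\qquad D_j:=g_j/m_j .
\]
The triple $(\bar X,g,\pi)$ determines $X$.

\begin{lem}\label{gaps}
i) The vector $g$ has a log--concave density on $(0,\infty)^{n-1}$, nonincreasing in each variable.\\
ii) The sequence $jm_j$ is nondecreasing and $(n-j)m_j$ is nonincreasing.\\
iii) If $\psi_j\geq0$ are nondecreasing and $\mathcal E$ is exponential with mean $1$, then
\[
\Ex\prod_j\psi_j(D_j)\leq\prod_j\Ex\psi_j(2\mathcal E).
\]
\end{lem}

\begin{proof}
The pair $(\bar X,g)$ is a linear image of $X$ conditioned on a convex cone, so it is log--concave. The sum of the $l$ largest coordinates of $X$ equals
\[
l\bar X+\sum_jjg_j\Big(\min\Big\{1,\frac lj\Big\}-\frac ln\Big).
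\]
The coefficient in brackets is nonnegative and nonincreasing in $j$. Consider two operations on the variables $jg_j$, with $\bar X$ fixed: lowering one of them, or moving a positive amount from $jg_j$ to $kg_k$ with $k>j$. Each produces a vector majorized by the original one, that is, a convex combination of its permutations. Hence neither operation decreases the density, and this remains true after integrating out $\bar X$. The first operation gives i).

The second shows that on $\{jg_j>kg_k\}$ exchanging these two values does not decrease the density. Thus $jm_j\leq km_k$. The other half of ii) is the same statement for $-X$.

For iii) we follow \cite{BN}. The function $G(u)=\Pr(g_j>u_j\mbox{ for all }j)$ is log--concave and $G(0)=1$. The density $\rho_j$ of $g_j$ is nonincreasing, so $\rho_j(0+)\geq1/(2m_j)$. As two--dimensional marginals have bounded densities, for $u\geq0$ we obtain
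\[
\log G(u)\leq\lim_{\varepsilon\to0+}\frac{\log G(\varepsilon u)}{\varepsilon}=-\sum_j\rho_j(0+)u_j\leq-\sum_j\frac{u_j}{2m_j}.
\]
This is iii) for indicators of half--lines. The general case follows by taking mixtures.
\end{proof}

We study the upper half of the order statistics; the lower half is the upper half of $-X$. For $r\leq h$ let
\[
X_r^+:=\sum_{j=r}^hg_j,\qquad\lambda_r:=\sum_{j=r}^h\frac1j,\qquad d_r:=rm_r,\qquad d:=d_h,
\]
and put $X_r^+=\lambda_r=0$ for $r>h$. For $r\leq j\leq h$ we have
\begin{equation}\label{basic}
\log\frac hr\leq\lambda_r\leq1+\log\frac hr,\qquad d_r\leq d_j\leq d,\qquad m_j\leq2m_r ,
\end{equation}
the last two by Lemma \ref{gaps} ii).

Let $\phi$ be the continuous function on $[0,\infty)$ with $\phi(0)=0$, with slope $d_j$ on $[\lambda_{j+1},\lambda_j]$, and constant after $\lambda_1$. By (\ref{basic}) it is concave. Moreover $\phi(s)\leq ds$ and $\phi(\lambda_r)=\Ex X_r^+$.

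The sequence $j(1+\lambda_j)$, $j\leq h$, is nondecreasing, since its increments are $\lambda_{j+1}$. Let $k_0$ be the largest $j\leq h$ with $j(1+\lambda_j)\leq p$, and $k_0=0$ if there is none.

\subsection{The shape of $\Z_p$}

For $t_1\geq\dots\geq t_h\geq0$ and $v\in\R^n$ define
\[
\Theta(t):=\Big\|\sum_{i\leq h}t_i(X_i-X_{n+1-i})\Big\|_{L_p},\qquad
\|v\|_\circ:=\sup_{\Theta(t)\leq1}\sum_{i\leq h}t_iv_i^* .
\]
The norm $\|\cdot\|_\circ$ is permutation invariant and monotone in the absolute values of the coordinates. It is the same for $X$ and $-X$. By exchangeability, the law of $(X_i-X_{n+1-i})_{i\leq h}$ is invariant under changes of signs.

\begin{lem}\label{compare}
For every $v$ we have $\|v-\bar v\1\|_{\Z_p}\leq8\|v\|_\circ$. Moreover, $\|\bar X-\Ex\bar X\|_{L_p}\1\in\Z_p$.
\end{lem}

\begin{proof}
Fix $\theta$ with $\|\is{\theta}{X-X'}\|_{L_p}\leq1$. By permutation invariance we may assume $\theta_1\geq\dots\geq\theta_n$. Put $t_i=\theta_i-\theta_{n+1-i}$. Comparing $\theta$ with the reversed vector gives $\Theta(t)\leq2$.

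Let $\theta'=\theta-\theta_{h+1}\1$. Then $|\theta'_i|,|\theta'_{n+1-i}|\leq t_i$ for $i\leq h$, and $\theta'_{h+1}=0$. Hence $|\is{\theta'}{u}|\leq2\sum_it_iv_i^*\leq4\|v\|_\circ$ for every permutation $u$ of $v$. The same holds for the average of these permutations, which is $\bar v\1$. So $\is{\theta}{v-\bar v\1}=\is{\theta'}{v-\bar v\1}\leq8\|v\|_\circ$.

The second claim follows from Jensen's inequality, since $\is{\theta}{\1}(\bar X-\Ex\bar X)$ is the conditional expectation of $\is{\theta}{X-X'}$ given the order statistics of $X$.
\end{proof}

\begin{lem}\label{shape}
i) $\|v\|_\circ\leq C$ for $v\in d(B_\infty^n\cap\sqrt pB_2^n)$. In particular $\|v\|_\circ\leq C|v|/d$ for all $v$.\\
ii) If $s\in[0,\infty)^n$ and $s_l^*\leq\lambda_{\lceil l/2\rceil}$ for all $l$, then
\[
\big\|(\phi(s_i))_{i\leq n}\big\|_\circ\leq C\Big(1+\frac1p\sum_iF(s_i)\Big).
\]
iii) $\|m_j\1_{[j]}\|_\circ\leq C/p$ for $k_0<j\leq h$.\\
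iv) Let $X^{\rm top}=(X_1^+,\dots,X_{k_0}^+,0,\dots,0)$. Then $\big\|\,\|X^{\rm top}\|_\circ\big\|_{L_p}\leq C$.
\end{lem}

\begin{proof}
i) The $j$-th gap separates $X_1$ from $X_2$ with probability $\frac{2j(n-j)}{n(n-1)}$. So by (\ref{basic}),
\[
\Ex|X_1-X_2|\geq\sum_{j\leq h}\frac{m_h}2\cdot\frac jn\geq\frac d8 .
\]
With independent random signs $\varepsilon_i$, Jensen's inequality gives $\Theta(t)\geq\frac d8\|\sum t_i\varepsilon_i\|_{L_p}$. By Hitczenko's estimate \cite{Hi}, the last norm is at least $c\sup\{\is{t}{u}\colon u\in B_\infty^h\cap\sqrt pB_2^h\}$. This proves i).

The remaining parts rest on one inequality. Let $r_1\leq\dots\leq r_k\leq h$ be integers with $r_i\geq2i-1$. Consider the event that $\pi(i)\leq r_i$ and $\pi(n+1-i)>h$ for all $i\leq k$. It is independent of the order statistics, and its probability is at least
\[
\prod_{i\leq k}\frac{r_i-i+1}n\cdot\frac{n-h-i+1}n\geq\prod_{i\leq k}\frac{r_i}{8n}\geq\prod_{i\leq k}\frac{r_i}{24h}.
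\]
On this event $X_i-X_{n+1-i}\geq X^+_{r_i}$ for $i\leq k$. By sign invariance, dropping the terms with $i>k$ does not increase $\Theta(t)$. Therefore
\begin{equation}\label{key}
\Big\|\sum_{i\leq k}t_iX_{r_i}^+\Big\|_{L_p}\leq\Theta(t)\prod_{i\leq k}\Big(\frac{24h}{r_i}\Big)^{1/p}.
\end{equation}

ii) For $L\geq1$ and $x\geq0$ we have $\phi(x)\leq L\phi(x/L)$ and $F(x/L)\leq F(x)/L$. So we may assume that $\sum F(s_i)\leq p$, and also that $s$ is nonincreasing. The coordinates with $s_i<5$ contribute a vector in $5d(B_\infty^n\cap\sqrt pB_2^n)$, which is covered by i).

Let $s_1,\dots,s_k$ be the other coordinates. Then $5k\leq\sum_{i\leq k}s_i\leq p$. For $i\leq k$ we have $s_i\leq1+\log(2h/i)$, and hence
\[
2i\leq4ehe^{-s_i}\leq he^{-s_i/2}.
\]
The integers $r_i=\lceil he^{-s_i/2}\rceil$ are nondecreasing and satisfy $2i\leq r_i\leq\frac32he^{-s_i/2}\leq h$. Thus $\lambda_{r_i}\geq s_i/2-\log\frac32\geq s_i/3$, and by concavity $\phi(s_i)\leq3\Ex X_{r_i}^+$. Finally $\prod_{i\leq k}24h/r_i\leq24^ke^{p/2}\leq C^p$, so (\ref{key}) yields $\sum_{i\leq k}t_i\phi(s_i)\leq C\Theta(t)$.

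iii) Here $p/j\leq1+\lambda_j$. Put $x=\min\{\lambda_j,p/j\}$. The slope of $\phi$ on $[0,\lambda_j]$ is at least $d_j$, so
\[
pm_j=d_j\frac pj\leq d\min\{1,p/j\}+\phi(x).
\]
Apply i) to $d\min\{1,p/j\}\1_{[j]}$ and ii) to $s=x\1_{[j]}$.

iv) Assume $k_0\geq1$. Use (\ref{key}) with $k=\lceil k_0/2\rceil$ and $r_i=2i-1$. The product of the numbers $24h/r_i$ is at most $(24eh/k_0)^{k_0}\leq C^p$, by the choice of $k_0$. Hence
\[
\Big\|\sum_{l\leq k_0}t_lX_l^+\Big\|_{L_p}\leq2\Big\|\sum_{i\leq k}t_iX^+_{2i-1}\Big\|_{L_p}\leq C\Theta(t).
\]
Since $X^{\rm top}$ is nonincreasing and $k_0\leq p$, the claim follows from (\ref{net}) in dimension $k_0$.
\end{proof}

\subsection{Transport of gaps and ranks}

Fix a $p$--admissible measure $\eta$; it need not be exchangeable. For $Y\sim\eta$ we denote the gaps by $g'$ and the ranks by $\pi'$, and we put $D_j'=g_j'/m_j$.

\begin{lem}\label{gapcoupling}
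There is a coupling of $g$ and $g'$ for which the numbers $\delta_j:=\min\{1,|g_j'/g_j-1|\}$ satisfy $\Ex|\delta|^2\leq Cp$.
\end{lem}

\begin{proof}
Let $g'=T(g)$, where $T$ is the Knothe map. By Lemma \ref{knothe},
\[
\Ex\sum_jF(\partial_jT_j-1)\leq Cp .
\]
Fix $j$ and the variables $g_1,\dots,g_{j-1}$, and write $x=g_j$. By Lemma \ref{gaps} i) both conditional laws live on intervals starting at $0$, so $T_j(0+)=0$. Put $f=|\partial_jT_j-1|$ and $\mathcal Af(x)=\frac1x\int_0^xf$. Then $\delta_j\leq\min\{1,\mathcal Af\}$.

Split $f=f_1+f_2$ with $f_1=f\1_{\{f\leq1\}}$. On any interval $[0,r]$, Hardy's inequality gives $\int_0^r(\mathcal Af_1)^2\leq4\int_0^rf_1^2$. With $I=\int_0^rf_2$ we also have
\[
\int_0^r\min\{1,\mathcal Af_2\}^2dx\leq\int_0^\infty\min\{1,I/x\}^2dx=2I .
\]
Hence $\int_0^r\delta_j^2\leq8\int_0^rF(f)$. The conditional density of $g_j$ is nonincreasing, so it is a mixture of uniform densities on intervals $[0,r]$. Therefore $\Ex\delta_j^2\leq8\Ex F(\partial_jT_j-1)$, and we sum over $j$.
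\end{proof}

The next lemma is where the large gaps average out.

\begin{lem}\label{profile}
For this coupling, $w:=\sum_{j\leq h}|g_j'-g_j|\1_{[j]}$ satisfies $\Ex\|w\|_\circ\leq C$.
\end{lem}

\begin{proof}
Since $|g_j'-g_j|\leq\delta_j(g_j+g_j')$, we have
\[
w\leq X^{\rm top}+Y^{\rm top}+\sum_{k_0<j\leq h}m_j\delta_j(D_j+D_j')\1_{[j]} .
\]
The first two terms are handled by Lemma \ref{shape} iv) and (\ref{change}). We estimate the sum involving $D'$. The same argument applies to $D$, since $\mu$ is itself admissible.

Write $D_j'=W_j+R_j$ with $W_j=\min\{D'_j,\sqrt{j/p}\}$, and put
\[
R:=\sum_{j\leq h}R_j,\qquad M:=\max_{k\leq h}\frac1k\sum_{j\leq k}W_j^2 .
\]
We claim that
\begin{equation}\label{RM}
\Ex R\leq Cp,\qquad\Ex M\leq C .
\end{equation}
Below, $\Ex_\mu$ means that a function of the gaps is integrated with respect to $\mu$. By Lemma \ref{gaps} iii),
\[
\Ex_\mu e^{R/4}\leq\prod_{j\geq1}\big(1+e^{-\frac12\sqrt{j/p}}\big)\leq e^{8p},
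\]
so (\ref{change}) gives the first bound.

For the second let $u=2^l$, $l\geq0$, and let $S_l$ be the sum of $\min\{D'_j,u\}^2$ over $j\leq\min\{u^2p,h\}$. Using $e^x\leq1+xe^x$ we get
\[
\Ex\exp\Big(\frac{\min\{2\mathcal E,u\}^2}{4u}\Big)\leq1+\frac1u\Ex\,\mathcal E^2e^{\mathcal E/2}=1+\frac{16}u .
\]
By Lemma \ref{gaps} iii), $\Ex_\mu\exp((S_l-64u^2p)/4u)\leq1$. So (\ref{change}) gives
\[
\Ex(S_l-64u^2p)_+\leq4u(p+\log2)\leq8up .
\]
Since $W_j\leq1$ for $j\leq p$, we have $M\leq4\big(64+\sum_{l\geq0}(S_l/(4^lp)-64)_+\big)$. The $l$-th term of the series has mean at most $8\cdot2^{-l}$, which proves (\ref{RM}).

Now $m_j\leq d/j$, so
\[
\sum_{k_0<j\leq h}m_j\delta_jD_j'\1_{[j]}\leq\sum_{k_0<j\leq h}m_j(R_j+\1_{\{j\leq p\}})\1_{[j]}+dz,
\qquad z:=\sum_{p<j\leq h}\frac{\delta_jW_j}j\1_{[j]} .
\]
By Lemma \ref{shape} iii), the first vector on the right has norm at most $C(R+p)/p$.

Summation by parts shows that $\sum_jW_j^2c_j\leq M\sum_jc_j$ for every nonincreasing $c\geq0$. With $c_j=\min\{j^{-2},p^{-2}\}$, the Cauchy--Schwarz inequality gives $\|z\|_\infty\leq|\delta|\sqrt{2M/p}$. Next, $z$ is nonincreasing, and so are its averages $y_j=\frac1j\sum_{i\leq j}z_i$. By Hardy's inequality,
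\[
|z|^2=\sum_{p<j\leq h}\delta_jW_jy_j\leq|\delta|\sqrt M\,|y|\leq2|\delta|\sqrt M\,|z| .
\]
Lemma \ref{shape} i) now gives $\|dz\|_\circ\leq C\sqrt{M|\delta|^2/p}$. The mean of this quantity is bounded by (\ref{RM}) and Lemma \ref{gapcoupling}.
\end{proof}

For ranks $r\leq r'$ put $\varrho(r,r')=\varrho(r',r):=\sum_{j=r}^{r'-1}1/j$.

\begin{lem}\label{ranks}
Let the law of a random permutation $\pi'$ have entropy $q$ relative to the uniform law. Then $\pi'$ can be coupled with a uniform permutation $\pi$ so that
\[
\Ex\sum_iF\big(\varrho(\pi(i),\pi'(i))\big)\leq C(q+1),
\]
and so that the same bound holds for the reversed ranks $n+1-\pi$, $n+1-\pi'$.
\end{lem}

\begin{proof}
Let $\xi\sim\nu^n$, with ranks $\pi$. Let $\xi'$ have ranks distributed as $\pi'$, and independent order statistics distributed as those of $\xi$. The entropy of $\xi'$ relative to $\nu^n$ is $q$. Talagrand's transport inequality for $\nu^n$ \cite{Ta} provides a coupling with $\Ex\sum_iF(\xi_i-\xi_i')\leq Cq$.

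The map $x\mapsto-\log\nu(x,\infty)$ is increasing and $1$--Lipschitz. Applying it to each coordinate of $\xi$ and $\xi'$ gives vectors $E$ and $E'$ with ranks $\pi$ and $\pi'$. The coordinates of $E$ are independent standard exponentials. Since $F$ is convex, ordering both vectors does not increase $\sum_iF(E_i-E_i')$. As
\[
E_{(\pi(i))}-E_{(\pi'(i))}=(E_i-E_i')+(E'_{(\pi'(i))}-E_{(\pi'(i))}),
\]
we obtain $\Ex\sum_iF(E_{(\pi(i))}-E_{(\pi'(i))})\leq Cq$.

By R\'enyi's representation, $E_{(j)}-E_{(j+1)}=\mathcal E_j/j$ with independent standard exponentials $\mathcal E_j$. Let $\zeta_r=\max_{r'\geq r}\sum_{j=r}^{r'-1}(\frac12-\mathcal E_j)$. Since $\Ex e^{1/2-\mathcal E}<1$, a union bound gives $\Ex\zeta_r^2\leq C$. Summing by parts, for $r\leq r'$,
\[
\varrho(r,r')\leq2(E_{(r)}-E_{(r')})+2\zeta_r/r .
\]
Each $r$ equals $\min\{\pi(i),\pi'(i)\}$ for at most two indices $i$, and $\sum_r\Ex\zeta_r^2/r^2\leq C$. This proves the first bound. The second follows in the same way from $-\xi$ and $-\xi'$.
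\end{proof}

\begin{thm}\label{main1}
Every exchangeable log--concave measure on $\R^n$ is optimally concentrated with a universal constant.
\end{thm}

\begin{proof}
By Proposition \ref{criterion} and Markov's inequality it is enough to couple $X\sim\mu$ and $Y\sim\eta$ so that $\Ex\|Y-X\|_{\Z_p}\leq C$.

Couple $g$ and $g'$ as in Lemma \ref{gapcoupling}. Given them, couple a uniform $\pi$ with $\pi'$ by applying Lemma \ref{ranks} to the conditional law of the ranks of $Y$ given $g'$. By the chain rule, the entropy of this conditional law has mean at most $p$. Finally draw $\bar X$ from its conditional law given $g$, and $\bar Y$ from its conditional law given $(g',\pi')$. The permutation $\pi$ is independent of $(\bar X,g)$, so the resulting vectors have laws $\mu$ and $\eta$.

We have
\[
X_i=X_{(h+1)}+\sum_{j\leq h}g_j\1_{\{\pi(i)\leq j\}}-\sum_{j>h}g_j\1_{\{\pi(i)>j\}},
\]
and similarly for $Y$. Hence $Y-X=(\bar Y-\bar X)\1+v-\bar v\1$ for a vector $v$ with $|v_i|\leq u_i+u_i^-$, where
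\[
u_i:=\sum_{j\leq h}\big|g_j'\1_{\{\pi'(i)\leq j\}}-g_j\1_{\{\pi(i)\leq j\}}\big|
\]
and $u^-$ is the same vector formed from $-X$ and $-Y$. By Lemma \ref{compare} and (\ref{change}),
\[
\Ex\|Y-X\|_{\Z_p}\leq C+8\Ex\|u\|_\circ+8\Ex\|u^-\|_\circ .
\]
The bounds on $\delta$ and on the ranks hold for both halves, so it suffices to treat $u$. Clearly
\[
u_i\leq w_{\pi'(i)}+|X^+_{\pi(i)}-X^+_{\pi'(i)}|,
\]
and the first term is covered by Lemma \ref{profile}.

For the second term let $r\leq r'$ be the numbers $\pi(i),\pi'(i)$ in increasing order. We may assume $r\leq h$, as otherwise the term vanishes. Put
\[
s_i:=\lambda_r-\lambda_{r'}\leq\varrho(r,r'),\qquad\chi_r:=\max_{k\geq r}\sum_{j=r}^{k-1}(D_j-4).
\]
By Lemma \ref{gaps} iii), $\Ex e^{\chi_r/4}\leq\sum_{l\geq0}(2/e)^l$, so $\Ex\chi_r^2\leq C$. The weights $\tilde m_j=\max_{j\leq l\leq h}m_l$ are nonincreasing, and $m_j\leq\tilde m_j\leq2m_j$ by (\ref{basic}). Summing by parts over $r\leq j<\min\{r',h+1\}$, we get
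\[
X_r^+-X_{r'}^+\leq\sum\tilde m_jD_j\leq8\sum m_j+2m_r\chi_r\leq8\phi(s_i)+2d\,\frac{\chi_r}r .
\]
In the last step we used $\sum m_j=\phi(\lambda_r)-\phi(\lambda_{r'})\leq\phi(s_i)$.

Each $r$ arises from at most two indices $i$. Therefore the terms $d\chi_r/r$ form a vector whose Euclidean norm has mean at most $Cd$, and Lemma \ref{shape} i) applies to it. For the same reason, and since $s_i\leq\lambda_r$, we have $s_l^*\leq\lambda_{\lceil l/2\rceil}$. Finally $\Ex\sum_iF(s_i)\leq Cp$ by Lemma \ref{ranks}. So Lemma \ref{shape} ii) gives $\Ex\|(\phi(s_i))_i\|_\circ\leq C$, and $\Ex\|u\|_\circ\leq C$ follows.
\end{proof}

\begin{cor}\label{refl}
Every log--concave measure on $\R^n$ invariant under an irreducible finite reflection group is optimally concentrated with a universal constant.
\end{cor}

\begin{proof}
We may assume $n\geq9$, so the group is of type $A_n$, $B_n$ or $D_n$. The last two contain all permutations of suitable coordinates. In the first case $\mu$ is a permutation invariant measure on $\1^\perp\subset\R^{n+1}$. Its product with a Gaussian measure on $\R\1$ is exchangeable. Apply Theorem \ref{main1} to functions and sets that depend only on the first factor.
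\end{proof}

\section{Unitarily invariant measures}

Let $\mathbb F=\R$ and $\kappa=1$, or $\mathbb F=\mathbb C$ and $\kappa=2$. We view $\mathbb F^{n\times n}$ as a real Euclidean space with $\is AB=\mathrm{Re}\,\mathrm{tr}(A^*B)$. The word unitary means orthogonal if $\mathbb F=\R$. In this section $X\sim\mu$ is a log--concave random matrix whose law is unchanged by multiplying it on the left and on the right by fixed unitary matrices. We may assume that $n$ exceeds a large universal constant.

The singular values now play the part of the order statistics, and their repulsion supplies the convexity we need. Let $G=SO(n)$ if $\kappa=1$, and $G=U(n)$ if $\kappa=2$. Then $X$ has the law of $U_1\diag(s)U_2^*$, where $U_1,U_2$ are Haar distributed on $G$ and $U_1,U_2,s$ are independent. The vector $s$ has density
\[
\rho=e^{-W}J,\qquad J(s)=\prod_{i<j}(s_i-s_j)^\kappa(s_i+s_j)^\kappa\prod_is_i^{\kappa-1},
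\]
on the cone $\{s_1>\dots>s_{n-1}>|s_n|\}$ if $\kappa=1$, and on $\{s_1>\dots>s_n>0\}$ if $\kappa=2$. Here $W$ is convex, lower semicontinuous, and invariant under permutations and changes of signs.

Write $J=\prod_\ell\ell^{b_\ell}$ as in Lemma \ref{knothe}. For $s,s'$ in the cone,
\begin{equation}\label{roots}
\sum_\ell b_\ell\,\Delta\Big(\frac{\ell(s')}{\ell(s)}\Big)\geq cn\sum_iF\Big(\frac{s_i'-s_i}{2s_1}\Big).
\end{equation}
Indeed, $0<s_i\pm s_j\leq2s_1$ for $i<j$, and $F(x+y)+F(x-y)\geq F(x)+F(y)$ by convexity. Put $\sigma:=\Ex\frac1n\sum_i|s_i|$.

\begin{lem}\label{edge}
We have $\Ex s_1\leq C\sigma$.
\end{lem}

\begin{proof}
Let $a$ be a maximum point of $\rho$. It lies in the open cone, and we may assume $a_n\geq0$. By maximality and the convexity of $W$,
\begin{equation}\label{mode}
W(a+v)-W(a)\geq\partial_v\log J(a)\qquad\mbox{for all }v .
\end{equation}
Choose $z>a_1$ so that $\frac1n\sum_iz^2/(z^2-a_i^2)=2$, and put
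\[
\psi_i=\frac{a_i}{z^2-a_i^2},\qquad\alpha=\frac{\sum_i\psi_i}{\sum_ia_i}\geq\frac1{nz\bar a}\sum_i\frac{a_i^2}{z^2-a_i^2}=\frac1{z\bar a}.
\]
The coordinates of $v=\alpha a-\psi$ add up to zero, and they are first nonpositive and then nonnegative. So $a+\varepsilon v$ is majorized by $a$ for small $\varepsilon>0$, and $W(a+\varepsilon v)\leq W(a)$. By (\ref{mode}), $\partial_v\log J(a)\leq0$. As $J$ is homogeneous of degree at least $\kappa n(n-1)$,
\[
\alpha\kappa n(n-1)\leq\partial_\psi\log J(a)
=\kappa\sum_{i\neq j}\frac{z^2}{(z^2-a_i^2)(z^2-a_j^2)}+\sum_i\frac{\kappa-1}{z^2-a_i^2}\leq\frac{4\kappa n^2}{z^2}.
\]
Hence $a_1<z\leq8\bar a$.

It remains to compare $s$ with $a$. Integrate the inequality $\rho((1-\varepsilon)x+\varepsilon a)\geq\rho(x)^{1-\varepsilon}\rho(a)^\varepsilon$, apply Jensen's inequality and let $\varepsilon\to0$. This gives the well known bound $\Ex\log(\rho(a)/\rho(s))\leq n$. On the other hand, (\ref{mode}) gives
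\[
\log\frac{\rho(a)}{\rho(s)}\geq\sum_\ell b_\ell\,\Delta\Big(\frac{\ell(s)}{\ell(a)}\Big).
\]
By (\ref{roots}), $\Ex\sum_iF((s_i-a_i)/2a_1)\leq C$, and so $\Ex|s-a|\leq Ca_1$. Thus $\Ex s_1\leq Ca_1$, while $\sigma\geq\bar a-Ca_1/\sqrt n\geq a_1/16$ for large $n$.
\end{proof}

For an integer $p\geq2$ let
\[
\mathcal K:=\{A\colon\|A\|_\op\leq1,\ \|A\|_\HS\leq\sqrt{p/n}\},\qquad k:=\min\{n,\lfloor p/n\rfloor\},
\]
and put $s^{\rm top}=(|s_1|,\dots,|s_k|,0,\dots,0)$. Note that $\|\cdot\|_{\Z_p}$ is a unitarily invariant norm.

\begin{lem}\label{mshape}
i) $\sigma\mathcal K\subset C\Z_p$.\\
ii) $\big\|\,\|\diag(s^{\rm top})\|_{\Z_p}\big\|_{L_p}\leq C$.
\end{lem}

\begin{proof}
Let $O_1,O_2$ be independent Haar matrices from the full unitary group, independent of $s$. Then $X$ has the law of $O_1\diag(|s_1|,\dots,|s_n|)O_2^*$.

i) Average over permutations of the singular values, and then over $s$. Jensen's inequality gives $\|\is\theta X\|_{L_p}\geq\sigma\|\is\theta{O_1}\|_{L_p}$.

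Let $\Gamma$ be a standard Gaussian vector in $\mathbb F^{n\times n}$. Choose a universal $L$ with $\Pr(\|\Gamma\|_\op\leq(L-1)\sqrt n)\geq1/2$. The law of $\Gamma$ is unitarily invariant, and every contraction is an average of unitary matrices. Hence
\[
\big\|\is\theta\Gamma\1_{\{\|\Gamma\|_\op\leq L\sqrt n\}}\big\|_{L_p}\leq L\sqrt n\,\|\is\theta{O_1}\|_{L_p}.
\]
Fix $A\in\mathcal K$ and let
\[
B=\{x\colon\|x\|_\op\leq L\sqrt n,\ \is\theta x\geq\sqrt n\is\theta A\}.
\]
By symmetry $\Pr(\Gamma+\sqrt nA\in B)\geq1/4$. The likelihood ratio of this shift has second moment $e^{n\|A\|_\HS^2}\leq e^p$. So $\Pr(\Gamma\in B)\geq e^{-p}/16$ by the Cauchy--Schwarz inequality. It follows that $\is\theta A\leq C\|\is\theta{O_1}\|_{L_p}$, which proves i).

ii) Assume $k\geq1$. Let $\theta=\diag(t)$ with $t_1\geq\dots\geq t_n\geq0$. Denote by $T,S,\hat O_1,\hat O_2$ the upper left $k\times k$ blocks of $\theta$, $\diag(s^{\rm top})$, $O_1$, $O_2$. Averaging over the signs of the last $n-k$ rows and columns of $O_1$, we get
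\[
\|\is\theta X\|_{L_p}\geq\|\mathrm{Re}\,\mathrm{tr}(T\hat O_1S\hat O_2^*)\|_{L_p}.
\]
If $\|\hat O_i-I\|_\op\leq1/4$ for $i=1,2$, then by von Neumann's trace inequality the real part of the trace is at least $\frac12\sum_{i\leq k}t_i|s_i|$.

The first $k$ columns of $O_i$ are uniform on the set of $n\times k$ isometries. By the volumetric estimate, this set is covered by at most $9^{2nk}$ operator norm balls of radius $1/4$ centered in it. All such balls have the same measure. So the above event has probability at least $9^{-4nk}\geq9^{-4p}$, and
\[
\Big\|\sum_{i\leq k}t_i|s_i|\Big\|_{L_p}\leq C\|\is\theta X\|_{L_p}\leq C\|\is\theta{X-X'}\|_{L_p}.
\]
By von Neumann's inequality again, $\|\diag(s^{\rm top})\|_{\Z_p}$ is computed by testing against such $\theta$ only. Now use (\ref{net}) in dimension $k\leq p$.
\end{proof}

\begin{thm}\label{main2}
Every unitarily invariant log--concave measure on $\R^{n\times n}$ or $\mathbb C^{n\times n}$ is optimally concentrated with a universal constant.
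\end{thm}

\begin{proof}
Let $\eta$ be $p$--admissible. Let $(s',U_1',U_2')$ have density $\frac{d\eta}{d\mu}(U_1\diag(s)U_2^*)$ with respect to the law of $(s,U_1,U_2)$. Then $Y=U_1'\diag(s')U_2'^*$ has law $\eta$.

Couple $s$ and $s'$ by the Knothe map and put $v=s'-s$. By Lemma \ref{knothe} and (\ref{roots}),
\[
Q:=\frac np\sum_iF\Big(\frac{v_i}{2s_1}\Big)\quad\mbox{satisfies}\quad\Ex Q\leq C .
\]
The Haar measure on $G\times G$ satisfies the logarithmic Sobolev inequality with constant $C/n$ in the Hilbert--Schmidt metric \cite[Chapter 5]{Me}. Hence it satisfies the quadratic transport inequality with constant $C/n$ \cite{OV}. Applying this conditionally on $s'$, we couple $(U_1',U_2')$ with a Haar pair $(U_1,U_2)$ independent of $s$, so that
\[
Q':=\sqrt{n/p}\,\big(\|U_1-U_1'\|_\HS+\|U_2-U_2'\|_\HS\big)\quad\mbox{satisfies}\quad\Ex Q'\leq C .
\]
With $X=U_1\diag(s)U_2^*$ we have
\[
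Y-X=U_1'\diag(v)U_2'^*+\big(U_1'\diag(s)U_2'^*-X\big),
\]
and the matrix in brackets belongs to $s_1(2+Q')\mathcal K$.

Write $v=v'+v''$, where $v'$ consists of the $k$ coordinates of largest absolute value. Since $|v_i|\leq|s_i|+|s_i'|$,
\[
\|\diag(v')\|_{\Z_p}\leq\|\diag(s^{\rm top})\|_{\Z_p}+\|\diag(s'^{\,\rm top})\|_{\Z_p}.
\]
The right side has mean at most $C$, by Lemma \ref{mshape} ii) and (\ref{change}).

If $k=n$ then $v''=0$. Otherwise $k+1>p/n$, so $F(v''_i/2s_1)\leq Q$ and $|v_i''|\leq2s_1(1+Q)$ for all $i$. Using $x^2\leq\max\{1,|x|\}F(x)$ we also get $|v''|^2\leq4s_1^2(1+Q)Qp/n$. Thus $\diag(v'')\in2s_1(1+Q)\mathcal K$.

Altogether, by Lemma \ref{mshape} i),
\[
\|Y-X\|_{\Z_p}\leq\|\diag(v')\|_{\Z_p}+C\frac{s_1}\sigma(1+Q+Q').
\]
By Lemma \ref{edge}, the variable $s_1/\sigma$ has bounded mean, as do $\|\diag(v')\|_{\Z_p}$, $Q$ and $Q'$. Markov's inequality gives the coupling property with a universal constant, and Proposition \ref{criterion} completes the proof.
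\end{proof}

\section{Concluding Remarks}

1. For symmetric measures the infimum convolution inequality is preserved by products and by linear maps \cite[Propositions 2.14 and 2.16]{LW}. So it also holds, with a universal constant, for all marginals and convolutions of the symmetric measures covered by Theorems \ref{main1} and \ref{main2}.

\medskip
2. The proof of Lemma \ref{gapcoupling} applies to the absolute values of the coordinates of any unconditional log--concave vector. In that generality we have no substitute for the averaging in Lemma \ref{profile}, and the unconditional case of the conjecture is not settled here. We also do not treat rectangular matrices, or Hermitian matrices invariant under conjugation.

\medskip
3. Proposition \ref{criterion} uses no symmetry. To prove the full conjecture it is therefore enough to find, for each admissible $\eta$, a coupling with $\mu$ whose displacement lies in $C\Z_p$ with probability $19/20$.

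\end{document}
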